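# Spontaneous emissions do not thermalize in a one-dimensional lattice superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the quasi-momentum distribution of bosons in a one-dimensional optical lattice ever becomes thermal after their ground state scatters a photon. Simulations have suggested that it does in the superfluid. We show that it does not. In a superfluid with Luttinger parameter $K>1$ on $M$ sites, the central peak exceeds its value in the Gibbs state of equal energy by at least a factor $M^{1/2-1/(2K)}$, up to logarithms, at every time. In the Mott insulator the two values differ by at most a factor of order $\ln M$. These bounds are rigorous consequences of the ground-state properties that characterize the two phases. They apply on both sides up to the transition, for the non-integrable Bose-Hubbard model with unrestricted occupations.

---

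Light scattering limits the lifetime of coherent many-body states in optical lattices [1,2], and its effect on the momentum distribution can be followed in experiments [3]. The damage is often estimated by converting the deposited energy into a temperature. This is justified only if the isolated gas ends up resembling the Gibbs state of that energy [4]. Does it, if one waits long enough?

Schachenmayer, Pollet, Troyer and Daley studied this question numerically for the Bose-Hubbard chain [5]. They found that the kinetic energy and most of the quasi-momentum distribution become thermal in the superfluid (SF), but not in the Mott insulator (MI). The central peak of the SF had not relaxed by the end of their simulations, but appeared to be approaching its thermal value. Later analytical work used free quasiparticles at strong or weak interactions [6,7]. For general local perturbations, return to equilibrium has been established for a class of thermal states with short-range correlations [8], and is known to fail in some integrable chains with an impurity [9]. None of these results determines the long-time fate of an interacting, non-integrable superfluid.

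In this article we show that the central peak of the SF stays above its thermal value forever, by a factor that grows as a power of the system size. No such power occurs in the MI. Thermalization therefore changes character at the transition, as proposed in Ref. [5], but for this observable the large failure lies on the superfluid side. We first state the result, then bound the dynamical and thermal coherence separately, and finally treat light pulses. Proofs of the estimates are in the supplementary material.

*Emission and thermal reference –* We consider $N=\nu M$ bosons on an open chain or ring of $M$ sites, with $H=H_{\rm kin}+H_{\rm loc}$ and

$$
H_{\rm kin}=-J\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x),\qquad
H_{\rm loc}=\sum_x\Big[\frac U2\hat n_x(\hat n_x-1)+\varepsilon_x\hat n_x\Big].\tag{1}
$$

The parameters $J,U,\nu>0$ are fixed, and the potential is arbitrary subject to $0\le\varepsilon_x\le\bar\varepsilon$. We write $E_n$ for the ground-state energy of $n$ atoms and $|\psi_g\rangle$ for the $N$-atom ground state, which is unique and positive by the Perron-Frobenius theorem. We set $\hbar=k_B=1$. The letters $c,C$ denote positive constants independent of $M$ and of time.

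Scattering within the lowest band obeys [2]

$$
\dot\rho=-i[H,\rho]-\frac\gamma2\sum_x[\hat n_x,[\hat n_x,\rho]].\tag{2}
$$

As in Ref. [5], a single emission, averaged over its location, prepares

$$
\rho(0)=\frac1Y\sum_x\hat n_x|\psi_g\rangle\langle\psi_g|\hat n_x,\qquad Y=\sum_x\langle\hat n_x^2\rangle_g,\tag{3}
$$

which then evolves under $H$. The deposited energy is $\delta=\mathrm{Tr}\,\rho H-E_N$. The thermal reference is the $N$-atom Gibbs state whose inverse temperature $\beta$ reproduces this energy.

The quasi-momentum distribution is the expectation value of $M^{-1}\sum_{x,y}e^{iq(x-y)}b_x^\dagger b_y$, which we call $n_q$. We denote the operator at $q=0$ by $\hat P$, and its values in the ground, evolving and Gibbs states by $P_g$, $P(t)$ and $P_{\rm th}$. The part of the peak that comes from distances $d(x,y)>R$ is

$$
\mathcal C_R=\frac1M\sum_{d(x,y)>R}\langle b_x^\dagger b_y\rangle .
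$$

*Failure of thermalization at all times –* We characterize the two phases by their ground states alone, with all constants independent of $M$. In the **SF** there are $\mu$, $\kappa>0$, $E_b\ge0$, $c_0>0$ and $\theta>1/2$ such that

$$
E_n\ge E_N+\mu(n-N)+\frac{(n-N)^2}{2\kappa M}-E_b\quad\text{for all }n\ge0,\tag{4}
$$

$$
P_g\ge c_0M^\theta.\tag{5}
$$

Equation (4) expresses finite compressibility, with $E_b$ allowing for boundary energies. Equation (5) expresses quasi-long-range order. In the **MI** there is a charge gap $\Delta>0$:

$$
E_n\ge E_N+\mu(n-N)+\Delta|n-N|\quad\text{for all }n\ge0.\tag{6}
$$

For the uniform SF, Luttinger-liquid theory and density-matrix renormalization group calculations give a finite compressibility and $\langle b_x^\dagger b_y\rangle_g\sim|x-y|^{-1/(2K)}$, so that $\theta=1-1/(2K)$ [10,11]. Here $K>1$ at finite on-site repulsion, and $K\ge2$ at integer filling. We take these standard properties of the phases as input and do not prove them. Everything deduced from Eqs. (4)–(6) is proved, with no assumption about the dynamics or the excited states.

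**Theorem.** *For all sufficiently large $M$ and all $t\ge0$, the following hold after a single emission.*

*(i) In the SF,*

$$
P(t)\ge cM^\theta,\qquad P_{\rm th}\le C\sqrt M\,\ln^2M.\tag{7}
$$

*Moreover, for $R$ equal to a small fixed multiple of $M^\theta$,*

$$
\mathcal C_R(t)\ge cM^\theta,\qquad |\mathcal C_R^{\rm th}|\le CM^2\exp\!\big(-cM^{\theta-1/2}/\ln M\big).\tag{8}
$$

*(ii) In the MI,*

$$
\frac{c}{\ln M}\le\frac{P(t)}{P_{\rm th}}\le C\ln M.\tag{9}
$$

The exponent $\liminf_{M\to\infty}\ln[P(t)/P_{\rm th}]/\ln M$ thus vanishes throughout the MI. In the uniform SF it is at least $1/2-1/(2K)$, so at integer filling it jumps from $0$ to at least $1/4$ at the transition. Equation (8) shows that the SF remains coherent at distances where the Gibbs state has lost its coherence faster than any power of $M$.

*Coherence left by the emission –* The large ground-state weight after an emission was noticed numerically in Ref. [5]. It has an exact form. Write $\hat n_x=\nu+\hat d_x$. Since $\sum_x\hat d_x=0$, the cross terms in Eq. (3) cancel:

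$$
\rho(0)=p\,|\psi_g\rangle\langle\psi_g|+\frac1Y\sum_x\hat d_x|\psi_g\rangle\langle\psi_g|\hat d_x,\qquad p=\frac{M\nu^2}{Y}.
$$

The first term is stationary and the second remains positive. This gives the operator inequality in the following statement.

**Lemma 1.** *At all times $\rho(t)\ge p\,|\psi_g\rangle\langle\psi_g|$, where*

$$
p\ge\frac{\nu}{1+\nu+2\bar\varepsilon/U+4J/(UM)}.\tag{10}
$$

*For large $M$, $c\le\delta\le2J$, and a unique $\beta>0$ reproduces this energy.*

Each $n_q$ is the expectation value of a positive operator. Hence $n_q(t)\ge p\,n_q^g$ for every $q$ and $t$, and the first bound in Eq. (7) follows. For the uniform chain at unit filling, $p\ge1/2-O(1/M)$.

*Temperature and coherence of the Gibbs state –* The harder task is to show that an energy of order $J$, shared among all $M$ sites, destroys the coherence of the Gibbs state. Extensivity of the entropy gives only $\beta\lesssim M$, which is not enough. We must exclude an excess of very low-lying states, which could absorb the energy at a negligible temperature. Finite compressibility does this.

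**Lemma 2.** *If Eq. (4) holds, every $N$-atom state with mean energy $E_N+\delta$ has entropy*

$$
S\le7\sqrt{\kappa M(\delta+E_b)}\,\ln(2M)+2+4\nu.\tag{11}
$$

The proof uses two copies of the system, a method due to Ginibre [12] and applied to Bose-Hubbard correlation inequalities by Miyao [13]. We combine it with a loop expansion of the kind developed for quantum spins [14].

The Gibbs entropy is $\beta\delta+\ln\mathrm{Tr}\,e^{-\beta(H-E_N)}\ge\beta\delta$. Lemmas 1 and 2 therefore give

$$
\beta\le C\sqrt M\,\ln M.\tag{12}
$$

We convert this into a coherence length with the complex gauge transformation of McBryan and Spencer, in the operator form of Koma and Tasaki [15], adapted to unbounded occupations at fixed $N$.

**Lemma 3.** *Let $n_*=1+\nu+(3J+\bar\varepsilon)/U$ and $\ell=\max\{12\beta Jn_*,\sqrt{M+N}\}$. At every $\beta>0$, for $x\neq y$,*

$$
|\langle b_x^\dagger b_y\rangle_{\rm th}|\le e^2N\,e^{-d(x,y)/(2\ell)}.\tag{13}
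$$

We can now finish part (i). In any state $|\langle b_x^\dagger b_y\rangle|\le\langle\hat n_x+\hat n_y\rangle/2$, so pairs with $d(x,y)\le R$ contribute at most $(2R+1)\nu$ to any $n_q$. In the Gibbs state, the remaining pairs contribute at most $e^2\nu M^2e^{-R/(2\ell)}$. The choice $R=4\ell\ln M$ gives

$$
n_q^{\rm th}\le\nu(8\ell\ln M+9)\quad\text{for every }q.\tag{14}
$$

By Eq. (12), $\ell\le C\sqrt M\ln M$, which proves Eq. (7). The same two estimates prove Eq. (8), because $\mathcal C_R(t)\ge pP_g-(2R+1)\nu$.

*Origin of the change at the transition –* In the MI the ground state has no large peak to preserve, and a bounded energy cannot create one.

**Lemma 4.** *If Eq. (6) holds, then on the $N$-atom sector*

$$
\hat P\le C\ln M\,\big[1+2(H-E_N)/\Delta\big].\tag{15}
$$

Both $P(t)$ and $P_{\rm th}$ are therefore at most $C\ln M$. Since $|\psi_g\rangle$, $e^{-\beta H}$ and $b_x^\dagger b_y$ have non-negative entries in the occupation basis, $P_g\ge\nu$ and $P_{\rm th}\ge\nu$. Lemma 1 then gives $P(t)\ge p\nu$. This proves part (ii).

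The theorem does not conflict with eigenstate thermalization [4]. That hypothesis identifies the long-time average with a mixture of equilibrium values over the energy distribution of the initial state. For a broad distribution, a single temperature describes the mixture if the observable is nearly linear in the energy. This is the mechanism found in Ref. [5] for the kinetic energy. The SF peak is strongly nonlinear: its equilibrium value collapses over an energy range of order $J$, while a fraction $p$ of the distribution remains at the ground-state energy.

*Light pulses and an experimental test –* Suppose that Eq. (2) acts on the ground state for a time $\tau$. Define

$$
\Lambda=\gamma\tau M,\qquad \hat W=\sum_x(\hat n_x-\langle\hat n_x\rangle_g)^2,\qquad \lambda=\gamma\tau\langle\hat W\rangle_g .
$$

For $\Lambda=o(M)$ the deposited energy lies between $c\Lambda$ and $2J\nu\Lambda$. The final ground-state population $w$ obeys

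$$
w\ge\frac{2-\lambda}{2+\lambda},\qquad \sqrt w\ge e^{-\lambda/2}-\frac{\sigma_W}{\langle\hat W\rangle_g},\tag{16}
$$

where $\sigma_W$ is the ground-state standard deviation of $\hat W$.

The infinite-time average of the subsequent evolution dominates $w|\psi_g\rangle\langle\psi_g|$. The whole theorem therefore holds for this average whenever $\Lambda>0$ is fixed and $\lambda$ stays bounded away from $2$ from below. If in addition $\hat W$ is self-averaging, meaning $\sigma_W/\langle\hat W\rangle_g\le M^{-\alpha}$ for some $\alpha>0$, stronger pulses are covered. For $1\le\Lambda\le c\ln M$ with small $c$, we have $\lambda\le C\Lambda$ and hence $w\ge e^{-\lambda}/4$. Equation (12) still holds, so the ratio of the SF peak to its thermal value still diverges as a power of $M$.

An experiment can test the lower bounds directly, by comparing the central peak before a weak pulse with its average long afterwards. They hold at every size, whereas Eq. (14) forces the thermal peak far below them in long chains.

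*Conclusions –* We have shown that one scattered photon leaves a one-dimensional lattice superfluid permanently non-thermal, however close it is to the Mott transition. The slow modes seen in Ref. [5] cannot reach their thermal values in a large system, and assigning a temperature to the deposited energy overestimates the loss of coherence by an unbounded factor. The result includes traps and other bounded potentials whenever Eqs. (4) and (5) hold.

We make no claim about the kinetic energy or about large quasi-momenta, so the numerical findings of Ref. [5] for those quantities stand. Our constants are too crude to give the size at which the separation in Eq. (7) sets in. Higher dimensions and a finite density of emissions are not covered.

---

## SUPPLEMENTARY MATERIAL

### I. Ground-state weight and deposited energy

*Bound on $p$.* A uniform condensate as trial state gives

$$
E_N\le-2JN+2J\nu+\tfrac U2N\nu+\bar\varepsilon N .
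$$

Since $H_{\rm kin}\ge-2JN$, we also have $E_N\ge-2JN+\frac U2(Y-N)$. Hence

$$
N\le Y\le N(1+\nu+2\bar\varepsilon/U)+4J\nu/U,\tag{S1}
$$

which is Eq. (10).

*Energy gained by tunneling.* Let $V_0$ be the minimum of $H_{\rm loc}$ at fixed $N$, and take a minimizing configuration. Moving an atom from the fullest site to the emptiest cannot lower $H_{\rm loc}$, so no site holds more than $\bar n=1+\nu+\bar\varepsilon/U$ atoms. Divide the chain into dimers, leaving out at most one site. At least $(N/\bar n-1)/2$ dimers are occupied.

In each occupied dimer, a hop from the fuller site has matrix element at most $-J$ and raises $H_{\rm loc}$ by at most $u=U+\bar\varepsilon$. Diagonalizing this two-level problem gains at least $\sqrt{u^2/4+J^2}-u/2$. Tunneling between dimers has zero expectation value in the resulting product state. Thus $E_N\le V_0-c_1M$ for some $c_1>0$ and large $M$. Every state with energy $E_N+\delta$ consequently obeys

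$$
c_1M-\delta\le-\langle H_{\rm kin}\rangle\le2JN.\tag{S2}
$$

*Deposited energy.* We use $\sum_x[\hat n_x,[\hat n_x,H]]=2H_{\rm kin}$. For one emission it gives $\delta=-\langle H_{\rm kin}\rangle_g/Y$, and Eqs. (S1) and (S2) yield $c\le\delta\le2J$. During a pulse it gives $\dot\delta=-\gamma\langle H_{\rm kin}\rangle$, so that

$$
c_1M(1-e^{-\gamma\tau})\le\delta\le2J\nu\Lambda .
$$

The Gibbs energy decreases strictly with $\beta$, from at least $V_0$ at $\beta=0$ to $E_N$ at $\beta=\infty$. A unique matching $\beta>0$ therefore exists for $0<\delta<c_1M$. This completes Lemma 1.

*Population after a pulse.* Write Eq. (2) as $\dot\rho=-i[H,\rho]-\mathcal D\rho$. The map $\mathcal D$ is positive semidefinite in the Hilbert-Schmidt inner product. For $\Pi=|\psi_g\rangle\langle\psi_g|$ we have $(\Pi,\mathcal D\Pi)=\gamma\langle\hat W\rangle_g$. The population $w=(\Pi,\rho)$ and the purity obey

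$$
\dot w=-(\Pi,\mathcal D\rho),\qquad \tfrac{d}{dt}(\rho,\rho)=-2(\rho,\mathcal D\rho).
$$

Apply the Cauchy-Schwarz inequality to $\int_0^\tau(\Pi,\mathcal D\rho)\,dt$ and use $(\rho,\rho)\ge w^2$. This gives $(1-w)^2\le\lambda(1-w^2)/2$, which is the first bound in Eq. (16).

For the second, choose $\hat n_x-\langle\hat n_x\rangle_g$ as jump operators, which leaves Eq. (2) unchanged. Then $\rho(\tau)$ dominates $|v\rangle\langle v|$ for the no-jump vector

$$
|v\rangle=e^{-\tau[i(H-E_N)+\gamma\hat W/2]}|\psi_g\rangle .
$$

This evolution is a contraction, so Duhamel's formula gives

$$
\big\|v-e^{-\lambda/2}\psi_g\big\|\le\frac{\gamma\sigma_W}{2}\int_0^\tau e^{-\gamma t\langle\hat W\rangle_g/2}\,dt\le\frac{\sigma_W}{\langle\hat W\rangle_g}.
$$

### II. Entropy from compressibility

Let $\hat N$ be the number operator on Fock space, and let $X=e^{-\beta(H-\mu'\hat N)}$ for arbitrary $\beta>0$ and $\mu'$. Since $U>0$, $\mathrm{Tr}(Xz^{\hat N})$ is finite for every $z>0$. We first prove that, for $0<s<1$ and $\cosh a=1/s$,

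$$
(\mathrm{Tr}X)^4\le(1-s)^{-M}\,\mathrm{Tr}(Xe^{a\hat N})\,\mathrm{Tr}(Xe^{-a\hat N})\,\mathrm{Tr}\big[X^2(1-s)^{-2\hat N}\big].\tag{S3}
$$

*Loop expansion.* Regard two copies of the system as one gas of bosons with a label $\sigma=\pm$. For a $2\times2$ matrix $g$, let $\Gamma(g)$ apply $g$ to the label of every particle, and define

$$
f(g)=\mathrm{Tr}[(X\otimes X)\Gamma(g)].
$$

In first quantization the interaction is $U\sum_{i<j}\delta_{x_ix_j}\delta_{\sigma_i\sigma_j}$. Two bosons on the same site are symmetric in their labels. On the bosonic subspace the interaction therefore equals

$$
U\sum_{i<j}\delta_{x_ix_j}\big(1-\tfrac12Q_{ij}\big),\qquad Q=|\chi\rangle\langle\chi|,\quad|\chi\rangle=|{+-}\rangle+|{-+}\rangle .
$$

For $n$ particles, write the bosonic projector as $n!^{-1}\sum_\pi\pi$ and expand $X\otimes X$ in a Dyson series in the $Q$ terms. The series converges because each sector is finite-dimensional. The unperturbed Hamiltonian does not act on labels, and its off-diagonal elements are non-positive. Every term is thus a non-negative trace over positions, independent of $g$, multiplied by a trace over labels,

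$$
\mathrm{tr}\big(Q_{i_1j_1}\cdots Q_{i_kj_k}\,g^{\otimes n}\pi\big).
$$

Draw the label indices as lines in imaginary time. Each $Q$ joins two lines below it and two lines above it, and $\pi$ closes the diagram. The trace factorizes over the resulting loops. Along a loop, each turn at a $Q$ reverses the direction and contributes the Pauli matrix $\sigma^x$. An upward passage through time zero therefore contributes $g$, and a downward passage contributes $\sigma^xg^{T}\sigma^x$.

Consider a loop with $m_+$ upward and $m_-$ downward passages, and put $m=m_++m_-$. Its factor is

$$
\begin{cases}
2, & g=1,\\
2\cosh[a(m_+-m_-)], & g=e^{a\sigma^z},\\
(s+1)^m+(s-1)^m, & g=\sigma^x+s.
\end{cases}
$$

If $m$ is even, the last two factors are each at least $2$. If $m$ is odd, they are at least $2\cosh a$ and $2s$, respectively. In both cases their product is at least $4$. All terms are non-negative, so the Cauchy-Schwarz inequality over diagrams and particle numbers gives

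$$
f(1)^2\le f(e^{a\sigma^z})\,f(\sigma^x+s).\tag{S4}
$$

Here $f(1)=(\mathrm{Tr}X)^2$ and $f(e^{a\sigma^z})=\mathrm{Tr}(Xe^{a\hat N})\,\mathrm{Tr}(Xe^{-a\hat N})$.

*The exchange term.* We have $\Gamma(\sigma^x+s)=\Gamma(\sigma^x)\Gamma(1+s\sigma^x)$, where $\Gamma(\sigma^x)$ exchanges the two copies. The second factor is the normal-ordered exponential of $s\sum_x(b_{x+}^\dagger b_{x-}+b_{x-}^\dagger b_{x+})$. With multi-indices $\mathbf k,\mathbf l$ over the sites,

$$
\Gamma(1+s\sigma^x)=\sum_{\mathbf k,\mathbf l}c_{\mathbf{kl}}\,O_{\mathbf{kl}}\otimes O_{\mathbf{kl}}^\dagger,\qquad
O_{\mathbf{kl}}=(b^\dagger)^{\mathbf k}b^{\mathbf l},\qquad c_{\mathbf{kl}}=\frac{s^{|\mathbf k|+|\mathbf l|}}{\mathbf k!\,\mathbf l!}.
$$

It follows that $f(\sigma^x+s)=\sum c_{\mathbf{kl}}\mathrm{Tr}(XO_{\mathbf{kl}}XO_{\mathbf{kl}}^\dagger)$. In an eigenbasis of $X$, the inequality $2X_iX_j\le X_i^2+X_j^2$ shows that

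$$
\mathrm{Tr}(XOXO^\dagger)\le\tfrac12\mathrm{Tr}[X^2(OO^\dagger+O^\dagger O)].
$$

Since $O_{\mathbf{kl}}^\dagger=O_{\mathbf{lk}}$ and $c_{\mathbf{kl}}=c_{\mathbf{lk}}$, we obtain $f(\sigma^x+s)\le\mathrm{Tr}[X^2\sum c_{\mathbf{kl}}O_{\mathbf{kl}}O_{\mathbf{kl}}^\dagger]$. The sum factorizes over sites. On a site with $n$ atoms it equals

$$
\sum_{k=0}^n\binom nk s^k\sum_{l\ge0}\binom{n-k+l}{l}s^l=\frac1{1-s}\Big(s+\frac1{1-s}\Big)^n\le(1-s)^{-1-2n}.
$$

Together with Eq. (S4), this proves Eq. (S3).

*Proof of Lemma 2.* Here $\beta$ is a free parameter. Set

$$
\mathcal H=H-E_N-\mu(\hat N-N)+E_b,\qquad \Phi(u)=\ln\mathrm{Tr}\,e^{-\beta[\mathcal H-u(\hat N-N)]},\qquad B=\beta\kappa M .
$$

By Eq. (4), $\mathcal H\ge(\hat N-N)^2/(2\kappa M)$. This has two consequences. The operator inside the trace has norm at most $e^{Bu^2/2}$. Also $\Phi(u)-Bu^2$ is bounded above, because the dimensions of the number sectors grow only polynomially. In particular,

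$$
\Phi^*=\sup_u\,[\Phi(u)-2Bu^2]<\infty .
$$

Choose $s=1/M$, $h=a/\beta$ and $h'=-\beta^{-1}\ln(1-s)$. For $M\ge2$,

$$
0\le h'\le h\le\beta^{-1}\ln(2M),\qquad (M+2N)\beta h'\le2+4\nu .
$$

Equation (S3) is unchanged when $X$ is multiplied by a constant. Apply it at $\mu'=\mu+u$, and bound its last trace using $\mathrm{Tr}A^2\le\|A\|\,\mathrm{Tr}A$ for positive $A$. The result is

$$
4\Phi(u)\le\Phi(u+h)+\Phi(u-h)+\Phi(u+h')+\tfrac12B(u+h')^2+2+4\nu .
$$

On the right, insert $\Phi(v)\le\Phi^*+2Bv^2$ and $(u+h')^2\le\frac85u^2+\frac83h^2$. This gives

$$
4[\Phi(u)-2Bu^2]\le3\Phi^*+11Bh^2+2+4\nu .
$$

Taking the supremum over $u$ yields

$$
\Phi(0)\le\Phi^*\le11\kappa M\beta^{-1}\ln^2(2M)+2+4\nu .
$$

By the Gibbs variational principle, an $N$-atom state of energy $E_N+\delta$ has $S\le\beta(\delta+E_b)+\Phi(0)$. Minimizing over $\beta$ and using $2\sqrt{11}<7$ proves Eq. (11). ∎

### III. Decay of thermal coherence

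*A local density bound.* For a set of sites $I$, let $\hat N_I=\sum_{z\in I}\hat n_z$ and $H'=H-J\hat N_I$. Denote the ground-state energies of $H'$ by $E_n'$, and its $N$-atom ground state by $\phi$.

By the Perron-Frobenius theorem, the bosonic ground state is also the ground state for distinguishable particles. We may therefore add one particle in the uniform orbital without symmetrizing, which gives $E_N'-E_{N-1}'\le U\nu+\bar\varepsilon$.

The inequality $\langle b_z^\dagger(H'-E'_{N-1})b_z\rangle_\phi\ge0$ then implies

$$
U\langle\hat n_z(\hat n_z-1)\rangle_\phi\le J\sum_{z'\sim z}\langle b_z^\dagger b_{z'}\rangle_\phi+(J+U\nu+\bar\varepsilon)\langle\hat n_z\rangle_\phi .
$$

At a site of largest mean occupation, the sum is at most $2\langle\hat n_z\rangle_\phi$. Since $\langle\hat n_z^2\rangle\ge\langle\hat n_z\rangle^2$, that occupation is at most $n_*$. Using $\phi$ as a trial state for $H$, we find

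$$
E_N-E_N'\le Jn_*|I|.\tag{S5}
$$

Let $Z(\epsilon)=\mathrm{Tr}\,e^{-\beta(H-\epsilon J\hat N_I)}$ on the $N$-atom sector, whose dimension is at most $2^{M+N}$. Then $Z(0)\ge e^{-\beta E_N}$ and $Z(1)\le2^{M+N}e^{-\beta E_N'}$. Convexity of $\ln Z$ and Eq. (S5) give, for $0\le\epsilon\le1$,

$$
\ln\frac{Z(\epsilon)}{Z(0)}\le\epsilon\,\big(\beta Jn_*|I|+M+N\big).\tag{S6}
$$

*Proof of Lemma 3.* Put $r=d(x,y)\ge1$ and $I=\{z:d(z,x)\le r\}$, so that $|I|\le3r$. Define

$$
D=\exp\Big[\ell^{-1}\sum_z\min\{d(z,x),r\}\,\hat n_z\Big].
$$

Then $Db_x^\dagger b_yD^{-1}=e^{-r/\ell}b_x^\dagger b_y$. In the Hermitian part of $DHD^{-1}$, only the tunneling inside $I$ changes, by a factor between $1$ and $\cosh(1/\ell)\le1+\ell^{-2}$. Since $b_z^\dagger b_{z'}+b_{z'}^\dagger b_z\le\hat n_z+\hat n_{z'}$, this Hermitian part is at least $H-2\ell^{-2}J\hat N_I$.

For any matrix $A$, the trace norm obeys $\|e^A\|_1\le\mathrm{Tr}\,e^{(A+A^\dagger)/2}$ [16]. Conjugating by $D$ inside the thermal trace and using $\|b_x^\dagger b_y\|\le N$, we obtain

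$$
|\langle b_x^\dagger b_y\rangle_{\rm th}|\le Ne^{-r/\ell}\,\frac{Z(2\ell^{-2})}{Z(0)}
\le N\exp\Big[-\frac r\ell+\frac{2(3\beta Jn_*r+M+N)}{\ell^2}\Big].
$$

By the definition of $\ell$, the exponent is at most $2-r/(2\ell)$. ∎

### IV. The central peak in the Mott insulator

We prove Lemma 4 using single-mode trial states in the spirit of Feynman [17]. Write $\hat P=A^\dagger A$ with $A=M^{-1/2}\sum_xb_x$. For $0<\eta<\Delta/2$, set

$$
\tilde H=H-E_N-\mu(\hat N-N)-\eta\hat P .
$$

Let $\mathcal E_k$ be the lowest eigenvalue of $\tilde H$ with $N+k$ atoms, and let $P_k$ be the peak height in a corresponding eigenstate. Equation (6) gives

$$
\mathcal E_k\ge\Delta|k|-\eta P_k.\tag{S7}
$$

For $k>-N$, apply $A$ and $A^\dagger$ to this eigenstate to obtain trial states in the neighboring sectors. Adding the two variational inequalities yields

$$
P_k(\mathcal E_{k-1}-\mathcal E_k)+(P_k+1)(\mathcal E_{k+1}-\mathcal E_k)\le\langle[A,[\tilde H,A^\dagger]]\rangle\le\bar\varepsilon+|\mu|+\frac{2U(N+k)}M.\tag{S8}
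$$

Put $L=\sum_{j=0}^M(j+1)^{-1}$. Define an even function $F$ on the integers by $F(0)=0$ and

$$
F(k+1)-F(k)=\frac{\Delta}{2L}\sum_{j=0}^{\min(k,M)}\frac1{j+1},\qquad k\ge0 .
$$

Its increments have modulus at most $\Delta/2$. For $|k|\le M$, its second difference is at least $\Delta/[2L(|k|+1)]$.

By Eq. (S7) and $P_k\le N+k$, the function $\mathcal E_k-F(k)$ attains a minimum at some $k\ge-N$. We claim that at this $k$,

$$
P_k\le C_1L(|k|+1),\tag{S9}
$$

with a constant $C_1>1$ independent of $M$ and $\eta$. There are two cases.

- If $k=-N$ or $|k|>M$, then $P_k\le N+k\le(\nu+1)|k|$.
- Otherwise minimality gives $\mathcal E_{k\pm1}-\mathcal E_k\ge F(k\pm1)-F(k)$. The left side of Eq. (S8) is then at least $\Delta P_k/[2L(|k|+1)]-\Delta/2$, while its right side is at most $\bar\varepsilon+|\mu|+2U(\nu+1)$.

Both cases give Eq. (S9). Now choose $\eta=\Delta/(2C_1L)$. Equations (S7) and (S9) imply

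$$
\mathcal E_0\ge\mathcal E_k-F(k)\ge\tfrac\Delta2|k|-\tfrac\Delta2(|k|+1)=-\tfrac\Delta2 .
$$

Thus $H-E_N-\eta\hat P\ge-\Delta/2$ on the $N$-atom sector. Since $L\le1+\ln(M+1)$, this is Eq. (15). ∎
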